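\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{{}^2\mathrm G_2}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Fusion systems related to arbitrary representations of $\SL_2(q)$}
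\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Saturated fusion systems; abelian essential subgroups; strongly $p$-embedded subgroups}
\subjclass[2020]{20D20; 20D05; 20C33}

\begin{abstract}
Let $q>p$ be a power of a prime $p$. We determine the saturated fusion systems with trivial $p$-core on a Sylow $p$-subgroup of $\SL_2(q)\ltimes V$, for every non-trivial $\FF_q\SL_2(q)$-module $V$. More generally, we determine the saturated fusion systems with trivial $p$-core on a $p$-group having a normal abelian essential subgroup of index greater than $p$, except when $p$ is odd, the index is $p^2$ and the automiser involves $\Alt(2p)$.
\end{abstract}
\maketitle

\section{Introduction}

A saturated fusion system $\F$ on a finite $p$-group $S$ is \emph{core-free} if $O_p(\F)=1$. Many of the known exotic core-free systems have an abelian essential subgroup $V$ which is normal in $S$. For $p$ odd and $|S:V|=p$, the reduced systems of this kind are the subject of \cite{O1,COS,OR}, and a great variety of modules $V$ occurs. We show that very few occur when the index is larger.

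Let $\KK$ be a field of order $q=p^m$ and $U$ a Sylow $p$-subgroup of $\SL_2(q)$. Write $V_n(q)$ for the module of homogeneous polynomials of degree $n$ in $\KK[x,y]$ and $\Lambda(q)$ for the dual of $V_p(q)$, and put
\[S_n(q)=U\ltimes V_n(q),\qquad S_\Lambda(q)=U\ltimes\Lambda(q).\]
Grazian, Parker, Semeraro and van Beek \cite[Theorems 1.1 and 1.3]{GPSvB} classified the core-free systems on $S_n(q)$, for $1\le n\le p-1$, and on $S_\Lambda(q)$. For $q>p$ the answer is as follows. If $p$ is odd, such a system is one of the two Henke--Shpectorov systems on $S_2(9)$ or is \emph{polynomial} in the sense of \cite[Section 4]{GPSvB}, a class which contains the examples of Clelland and Parker \cite{CP}. If $p=2$, the two groups are Sylow subgroups of $\PSL_3(q)$ and $\PSp_4(q)$, and $O^{2'}(\F)$ is the fusion system of the corresponding simple group (see also \cite[Propositions 4.1 and 4.2]{vB2}). Our first theorem removes the restriction on the module.

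\begin{theorem}\label{thm:modules}
Let $q>p$, let $V$ be any finite-dimensional $\KK\SL_2(q)$-module with non-trivial action, and let $S=U\ltimes V$. Then $S$ supports a core-free saturated fusion system $\F$ if and only if $S\cong S_n(q)$ with $1\le n\le p-1$, or $S\cong S_\Lambda(q)$. In particular, every such $\F$ is polynomial, or is a Henke--Shpectorov system, or has $p=2$ and $O^{2'}(\F)$ realised by $\PSL_3(q)$ or $\PSp_4(q)$.
\end{theorem}

Our second theorem also dispenses with the group $\SL_2(q)$, the field, the exponent of $V$ and the splitting of $S$ over $V$.

\begin{theorem}\label{thm:main}
Let $H$ be a finite group, $S\in\mathrm{Syl}_p(H)$, and $V$ an abelian normal $p$-subgroup of $H$ with $C_S(V)=V$. Assume that $H/C_H(V)$ has a strongly $p$-embedded subgroup and that $q:=|S:V|>p$. If $S$ supports a core-free saturated fusion system, then one of the following holds:
\begin{enumerate}
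\item $S\cong S_n(q)$ with $1\le n\le p-1$, or $S\cong S_\Lambda(q)$;
\item $q=q_0^2$ and $S$ is isomorphic to a Sylow $p$-subgroup of $\PSU_4(q_0)$;
\item $p$ is odd, $q=p^2$ and $H/C_H(V)$ has a section isomorphic to $\Alt(2p)$.
\end{enumerate}
\end{theorem}

No relation between $H$ and the fusion system is assumed. The core-free systems in case (2) were determined by van Beek \cite{vB1}, and all are realised by almost simple groups. Taking $H$ to be a model for the normaliser of an essential subgroup gives the following.

\begin{corollary}\label{cor:main}
Let $\F$ be a core-free saturated fusion system on $S$, and let $V\trianglelefteq S$ be an abelian $\F$-essential subgroup of index $q>p$. Then one of the following holds:
\begin{enumerate}
\item $\F$ is a polynomial or a Henke--Shpectorov fusion system;
\item $p=2$ and $O^{2'}(\F)$ is realised by $\PSL_3(q)$ or $\PSp_4(q)$;
\item $\F$ is one of the systems of \cite{vB1} on a Sylow $p$-subgroup of $\PSU_4(\sqrt q)$;
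\item $p$ is odd, $q=p^2$ and $\Aut_\F(V)$ has a section isomorphic to $\Alt(2p)$.
\end{enumerate}
In particular, $\F$ is known whenever $q>p^2$ or $p=2$.
\end{corollary}

Two related pieces of work are announced in \cite{GPSvB}, and as far as we know neither has appeared. The first is that, for $n>p$, neither $V_n(q)$ nor its dual gives rise to a core-free system; this is Corollary \ref{cor:large} below. The second is a project to determine all reduced systems with a normal abelian essential subgroup. Corollary \ref{cor:main} settles that problem for index greater than $p$, apart from case (4).

We do not classify the systems in case (4). It occurs for every odd $p$, and with $V$ of unbounded exponent: take $\mathrm{Sp}_{4p}(\ell)$ with $\ell-1$ divisible by a high power of $p$. For $p=3$ it also contains examples studied by Oliver \cite{O3}.

The proof starts from a subgroup $D\not\le V$ which is $\F$-conjugate into $V$ and meets $V$ in a subgroup as large as possible. Arguments of this kind go back to Goldschmidt \cite{Gol}. The resulting bound on Jordan blocks is a variant of a criterion of Oliver \cite{O2}, and extends the single Jordan block condition of \cite{COS}. We then associate a translation plane with $D$. In the main case it is Desarguesian, and this supplies a field and a torus acting on $V$, much as the automiser of a pearl does in the work of Grazian \cite{Gra}. Like \cite{GPSvB}, we depend on the Classification of Finite Simple Groups.

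Section \ref{s:fusion} contains the analysis of $D$. Section \ref{s:groups} reduces Theorem \ref{thm:main} to $\SL_2(q)$, and Section \ref{s:modules} treats modules for that group. The condition $O_p(\F)=1$ is exploited in Section \ref{s:core}, and $S$ is identified in Section \ref{s:ident}.

We follow \cite{AKO} for fusion systems. Maps act on the right, and abelian groups regarded as modules are written additively. We write $[M,A;i]$ for the $i$-fold commutator.

\section{Fusion of an abelian normal subgroup}\label{s:fusion}

In this section $\F$ is a saturated fusion system on $S$, and $V=C_S(V)$ is an abelian normal subgroup of $S$ which is not normal in $\F$. We identify $\ov S=S/V$ with $\Aut_S(V)$.

If $b$ is an automorphism of a finite abelian group $M$, then $|C_M(b)|=|M/[M,b]|$. Hence $|C_M(b)|$ does not increase on passing to an invariant section. If $b^p=1$ and $M$ is a $p$-group, the binomial theorem gives
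\begin{equation}\label{e:binom}
(b-1)^p=-p(b-1)\epsilon_b,
\end{equation}
where $\epsilon_b$ is a polynomial in $b-1$ with constant term $1$, and so is invertible on $M$.

\begin{notation}
For $b$ of order $p$ acting on a vector space $M$ in characteristic $p$, let $\nu_b(M)=\dim C_{M/C_M(b)}(b)$, the number of non-trivial Jordan blocks of $b$. This does not increase on passing to sections, and $\dim[M,b]\le(p-1)\nu_b(M)$.
\end{notation}

\begin{proposition}\label{p:config}
Suppose that $V$ is weakly $\F$-closed. Then some $D\le S$ is $\F$-conjugate to a subgroup of $V$ and has the following properties. Put $B=\ov D$, $r=|B|$ and $Z=C_0=D\cap V$. Define $W_i=C_i/C_{i-1}=C_{V/C_{i-1}}(B)$ for $i\ge1$, and let $k$ be least with $C_k=V$.
\begin{enumerate}
\item $B\ne1$ is elementary abelian, $k\ge2$, and $W_i=C_{V/C_{i-1}}(b)$ for all $b\in B^\#$. Also $|W_k|\le r$. For $1\le i<k$ and $v\in C_{i+1}\setminus C_i$, the map $b\mapsto[v,b]$ induces an isomorphism $B\to W_i$.
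\item Suppose that $|W_2|=r$. Then $B$ may be identified with a field $\LL$, and each $W_i$ with a subgroup of $\LL$, so that commutation $W_{i+1}\times B\to W_i$ is multiplication. For a generator $\lambda$ of $\LL^*$, some $p'$-element $t\in\Aut_\F(V)$ centralises $Z$, normalises $B$, and acts as $\lambda^{-1}$ on $B$ and as $\lambda^i$ on $W_i$. In particular, $C_V(B)\in\{Z,C_1\}$.
\item If $|W_2|=r>p$, then $k\le p$ and $W_k=\LL$.
\end{enumerate}
\end{proposition}

\begin{proof}
An isomorphism in $\F$ from a subgroup of $V$ to a fully centralised subgroup extends to $V$. By weak closure, fully centralised conjugates of subgroups of $V$ therefore lie in $V$, and every morphism between subgroups of $V$ extends to an element of $\Aut_\F(V)$.

Let $\mathcal D$ be the set of subgroups which are $\F$-conjugate into $V$ but not contained in $V$. It is non-empty, since a strongly closed abelian subgroup is normal \cite[Corollary I.4.7]{AKO}. Choose $Z$ of maximal order among the intersections of members of $\mathcal D$ with $V$. Thus
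\begin{equation}\label{e:TI}
\text{if $A$ is $\F$-conjugate into $V$ and $|A\cap V|>|Z|$, then $A\le V$.}
\end{equation}
Applying a morphism defined on $C_S(Z)$, we may assume that $Z$ is fully centralised. Then $\mathcal C=C_\F(Z)$ is saturated on $S_0=C_S(Z)$. Choose $D\in\mathcal D$ of maximal order subject to $D\cap V=Z$. By the first paragraph, $D$ is $\mathcal C$-conjugate into $V$.

(1) Let $d\in D\setminus Z$ and $Q=\langle Z,d\rangle$. Choose $\varphi\in\mathrm{Hom}_{\mathcal C}(N_{S_0}(Q),S_0)$ with $Q\varphi$ fully normalised in $\mathcal C$. Then $Q\varphi\le V$, so $D\varphi\le V$ by \eqref{e:TI}. The preimage of $V$ under $\varphi$ lies in $\mathcal D$ and contains $D$, so it equals $D$. Hence $N_V(Q)$ normalises $D$, and $[N_V(Q),D]\le Z$. This shows that $C_{V/Z}(d)=W_1$. Moreover $C_1\varphi\cap V=Z<C_1$, so $C_1\varphi\in\mathcal D$. Therefore $|W_1|\le r$ by the choice of $D$, and $C_1\ne V$ by weak closure.

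Suppose that $W_i=C_{V/C_{i-1}}(b)$ and $[v,b]\in C_i$. For all $b'\in B$ we have $[v,b',b]=[v,b,b']\in C_{i-1}$, whence $[v,b']\in C_i$. So $v\in C_{i+1}$. By induction $W_i=C_{V/C_{i-1}}(b)$ for all $i$ and all $b\in B^\#$, and so $|W_i|\le|W_1|\le r$. The homomorphisms $B\to W_i$ in (1) are thus injective, and hence bijective. Taking $v$ of order $p$ modulo $C_1$ shows that $B$ is elementary abelian.

(2) Put $R=DC_1$, so that $R/Z$ is elementary abelian of order $r^2$. By (1), $C_1$ and the $r$ conjugates of $D$ under $C_2$ meet pairwise in $Z$. Their images therefore form a spread $\Sigma$ of $R/Z$.

Suppose that $Z\le A\le R$, that $|A|=|D|$, and that $A$ is $\F$-conjugate into $V$. If $A\cap C_1>Z$, then $A=C_1$ by \eqref{e:TI}. Otherwise, after conjugating in $C_2$, we have $A\cap D>Z$. Then $A\varphi\le V$ by \eqref{e:TI}, so $A=D$. Hence $\Aut_{\mathcal C}(R)$ preserves $\Sigma$.

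The group $C_1\varphi$ is another admissible choice for $D$, and for it the role of $C_1$ is played by $D\varphi$. By (1), some element of $V$ normalises $R\varphi$ and moves $C_1\varphi$. So $\Aut_{\mathcal C}(R)$ moves $C_1$.

Now $C_2$ induces a group of shears with axis $C_1/Z$ which is transitive on the other members of $\Sigma$, and a conjugate of this group has a different axis. The projective plane of $\Sigma$ therefore has two translation points. A finite plane with this property is Desarguesian, by the theorems of Skornyakov--San Soucie and Artin--Zorn applied to its dual \cite[Chapter VI]{HP}. Thus $R/Z$ is a $2$-dimensional space over a field $\LL$ of order $r$, and $\Sigma$ is its set of $1$-spaces. The two groups of shears generate $\SL_2(\LL)$. This gives the identifications of $B$, $W_1$ and $W_2$. It also gives $t\in\Aut_{\mathcal C}(R)$ acting as $\lambda$ on $C_1/Z$ and as $\lambda^{-1}$ on $D/Z$.

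Choose $\chi\in\mathrm{Hom}_\F(N_S(C_1),S)$ with $C_1\chi$ fully normalised. Then $V\chi=V$. By \eqref{e:TI}, $V$ is strongly closed, and hence normal, in $N_\F(C_1\chi)$. So $\chi^{-1}t\chi$ extends to $(DV)\chi$, and $t$ extends to $DV$. We restrict the extension to $V$ and take its $p'$-part.

For $i\ge3$, embed $W_i$ in $W_{i-1}$ by commutation with the element $u\in B$ corresponding to $1\in\LL$. The identity $[w,b,u]=[w,u,b]$ shows inductively that commutation is multiplication. It follows that $t$ acts as $\lambda^i$ on $W_i$. The last assertion holds because $t$ is irreducible on $W_1$.

(3) Suppose that $v\in C_{p+1}$ has image $w\ne0$ in $W_{p+1}$. By \eqref{e:binom}, $pv\in C_2$, and its image $w'\in W_2$ satisfies $w'b=-wb^p$ for all $b\in\LL$. This is impossible as $r>p$, so $k\le p$. Now $\lambda^k$ has order at least $(r-1)/p>\sqrt r-1$, so $\FF_p(\lambda^k)=\LL$. As $W_k$ is $t$-invariant, $W_k=\LL$.
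\end{proof}

\begin{corollary}\label{c:dagger}
Suppose that $\ov S$ is faithful on $\Omega_1(V)$. Then there is an abelian $D\le S$ such that $B=\ov D\ne1$ is elementary abelian and
\begin{equation}\label{e:dagger}
|C_{M/C_M(B)}(b)|\le|B|\quad\text{for all $b\in B^\#$ and all $B$-invariant sections $M$ of $V$.}
\end{equation}
In particular, $p^{\nu_b(M)}\le|B|$ when $M$ is elementary abelian. Moreover, either $V$ is weakly closed and $D$ is as in Proposition \ref{p:config}, or $[V,B,B]=0$ and $|V:C_V(B)|\le|B|$.
\end{corollary}

\begin{proof}
If $V$ is weakly closed, note that $M/C_M(B)$ is a section of $V/Z$ and use Proposition \ref{p:config}(1). Otherwise the Alperin--Goldschmidt theorem gives $E\ge V$ and $\alpha\in\Aut_\F(E)$ with $D:=V\alpha\ne V$. Since $D\trianglelefteq E$, we have $[V,D,D]=1$. Also $|V:V\cap D|=|B|$, which gives \eqref{e:dagger}. Finally $B$ is faithful and quadratic on $\Omega_1(V)$, so it is elementary abelian.
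\end{proof}

\begin{corollary}\label{cor:large}
Let $q$ be any power of $p$, let $n>p$, and let $M$ be $V_n(q)$ or its dual. Then $M$ is normal in every saturated fusion system on $U\ltimes M$.
\end{corollary}

\begin{proof}
Let $b\in U^\#$ fix $x$ and send $y$ to $y+cx$. It fixes $g=y^p-c^{p-1}x^{p-1}y$. The commutators of $b$ with $x^{n-1}y$ and $x^{n-p-1}yg$ are $cx^n$ and $cx^{n-p}g$, which are independent fixed vectors. So $\nu_b(M)\ge2m$ over $\FF_p$, and \eqref{e:dagger} cannot hold.
\end{proof}

\section{Groups with a strongly $p$-embedded subgroup}\label{s:groups}

We use the following result of Henke \cite[Theorems 1 and 5.6]{Hen}; see also \cite[Theorem 3.4]{vB2}.

\begin{theorem}\label{t:henke}
Let $G$ have a strongly $p$-embedded subgroup, let $M$ be a faithful $\FF_pG$-module, and let $1\ne A\le G$ be an elementary abelian $p$-group with $|M:C_M(A)|\le|A|$. Then $K=O^{p'}(G)\cong\SL_2(|A|)$ and $M/C_M(K)$ is a natural module.
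\end{theorem}

The aim of this section is to prove:

\begin{proposition}\label{p:reduce}
Let $V$ be a finite abelian $p$-group, let $G\le\Aut(V)$ have a strongly $p$-embedded subgroup, and let $P\in\mathrm{Syl}_p(G)$ with $|P|>p$. Suppose that $1\neq B\le P$ is elementary abelian and satisfies \eqref{e:dagger}. Then either $P$ lies in a subgroup $\mathrm{(P)SL}_2(|P|)$ of $G$, or $p$ is odd, $|P|=p^2$ and $G$ has a section $\Alt(2p)$.
\end{proposition}

Assume that the second conclusion fails. As $O_p(G)=1$, the module $M_0=\Omega_1(V)$ is faithful. Write $|B|=p^\beta$, so that $\nu_b(M_0)\le\beta$ for $b\in B^\#$. We record two facts about an element $b$ of order $p$ in a group acting faithfully on an $\FF_p$-space $M$.
\begin{itemize}
\item[(a)] If $b=s^p$ and $\nu_b(M)<p$, then $\dim[M,b]=\nu_b(M)$. Indeed, the kernel of $b-1=(s-1)^p$ on $M/C_M(b)$ is the whole space or has dimension at least $p$.
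\item[(b)] If two conjugates of $b$ generate a group of order divisible by a prime $\ell\ne p$, then $2\dim[M,b]$ is at least the order of $p$ modulo $\ell$.
\end{itemize}

If $P$ is cyclic or generalised quaternion, then (a) gives $\dim[M_0,b]=1$, and Theorem \ref{t:henke} gives $|P|=p$. So $P$ has rank at least $2$.

Choose $K$ minimal among the subgroups of $G$ which contain $P$ and have a strongly $p$-embedded subgroup. Then $K=O^{p'}(K)$. Put $X=O_{p'}(K)$ and $\ov K=K/X$. In this section only, $q=p^m$ denotes the field parameter of $\ov K$. By \cite[Theorem 7.6.1]{GLS} (see \cite[Proposition 4.5]{PS}), $\ov K$ is one of
\[\PSL_2(q),\quad\PSU_3(q),\quad\Sz(q),\quad\Ree(q),\quad\Alt(2p),\quad\Sz(32){:}5\ (p=5),\quad\mathrm J_4\ (p=11),\]
or is $\PSL_3(4)$ or $\mathrm M_{11}$ with $p=3$, or ${}^2\mathrm F_4(2)'$, $\mathrm{Fi}_{22}$ or $\mathrm{McL}$ with $p=5$. The last five groups contain $\PSL_2(9)$, $\PSL_2(25)$ or $\PSU_3(5)$ with index prime to $p$ \cite{ATLAS}, so minimality excludes them. Our assumption excludes $\Alt(2p)$ and $\PSL_2(9)\cong\Alt(6)$. Minimality also shows that no proper subgroup of $K$ covers $\ov K$. Hence $X\le\Phi(K)$, and $X$ is nilpotent.

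We have $\beta\le m$ for $\PSL_2(q)$ and $\Sz(q)$, and $\beta\le2$ for $\Sz(32){:}5$ and $\mathrm J_4$. For $\PSU_3(q)$ and $\Ree(q)$ we have $|BZ(P)|\le q^2$ and $|Z(P)|=q$.

\begin{lemma}\label{l:zsig}
The group $\ov K$ is not $\Sz(q)$, $\Sz(32){:}5$ or $\Ree(3)$. If $p=3$ and $\ov K$ is $\PSU_3(q)$ or $\Ree(q)$, then $B\cap Z(P)\ne1$.
\end{lemma}

\begin{proof}
We apply (b), with $b\in B^\#$. In $\Sz(q)$, two conjugates of $b$ generate a dihedral group of order divisible by a primitive prime divisor of $2^{4m}-1$. This gives $2m\ge4m$. In $\Sz(32){:}5$, two conjugates of $b$ generate $\Sz(32)$ or $41{:}5$. As $5$ has order $20$ modulo $41$, this gives $16\ge20$.

Let $p=3$, let $\ov K$ be $\PSU_3(q)$ or $\Ree(q)$, and suppose that $B\cap Z(P)=1$. Then $\beta\le m$. Let $\ell$ be a primitive prime divisor of $3^{6m}-1$. The subgroups of order $3$ in $P$ outside $Z(P)$ are conjugate under $\Aut(\ov K)$, and each lies in a Frobenius subgroup $\ell{:}3$ of a torus normaliser (see \cite{Ward} for the Ree groups). This gives $4m\ge6m$.

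Finally let $\ov K=\Ree(3)\cong\PSL_2(8){:}3$, and take $1\ne b\in B\cap Z(P)$. Then $b$ is a cube and $\nu_b(M_0)\le2$, so $\dim[M_0,b]\le2$ by (a). Two conjugates of $b$ generate $\PSL_2(8)$ modulo $X$, and $3$ has order $6$ modulo $7$. This gives $4\ge6$.
\end{proof}

\begin{lemma}\label{l:central}
The group $K$ is quasisimple, and $\ov K\not\cong\mathrm J_4$.
\end{lemma}

\begin{proof}
Now $\ov K$ is simple and $K$ is perfect. Let $b\in B^\#$. Three conjugates of $b$ generate $\ov K$ if it is $\PSL_2(q)$ or $\PSU_3(q)$, and five suffice for $\Ree(q)$ \cite{GS}. Two suffice for $\mathrm J_4$ \cite[Theorem 3.1]{DPZ}. Since $X\le\Phi(K)$, the same holds in $K$. So every non-trivial composition factor $M$ of $M_0$ has dimension at most the number $\Delta$ in the table. The numbers $\mu$ and $d$ are lower bounds for the degree of a faithful representation of $\ov K$ by permutations, and by matrices in characteristic other than $p$, respectively \cite[Sections 5.2 and 5.3]{KL}.
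\[\begin{array}{c|ccccc}
&\PSL_2(q),\ p\text{ odd}&\PSL_2(2^m)&\PSU_3(q)&\Ree(q)&\mathrm J_4\\\hline
\Delta&3(p-1)m&3m&6(p-1)m&20m&40\\
\mu&q+1&q+1&2q^2&q^2-q&110\\
d&(q-1)/2&q-1&q^2-q&q^2-q&110
\end{array}\]
Here $q\ge25$ in the first column and $q\ge27$ in the fourth.

Suppose that $[X,K]\ne1$. Choose $M$ on which $[X,K]$ acts non-trivially, and factor out the kernel, which lies in $X$. If $X$ contains a non-cyclic abelian normal subgroup of $K$, then $M$ has at least $\mu$ homogeneous components for it. Each has dimension at least $2$ if $p=2$. This contradicts $\dim M\le\Delta$. So all abelian normal subgroups of $K$ inside $X$ are cyclic, and hence central.

Let $Y\le X$ be minimal among the non-central normal subgroups of $K$. Then $Y$ is an $\ell$-group of class two for a prime $\ell\ne p$, and $Z(Y)\le Z(K)$. The chief factor $Y/Z(Y)$ carries a non-degenerate invariant alternating form, so it has order $\ell^{2n}$, and $\ell^n$ divides $\dim M$. The nilpotent group $X$ centralises this factor, so $2n\ge d$. By the table, $\ell^n>\Delta$ unless $\ov K=\PSU_3(3)$ and $\ell^n=\dim M=8$. In that case $Y$ is absolutely irreducible over $\FF_3$, so it is extraspecial and $\PSU_3(3)$ embeds in $\mathrm O_6^\pm(2)$. This contradicts Lagrange's theorem.

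Thus $X=Z(K)$. Finally, $\mathrm J_4$ has no non-trivial projective representation of degree less than $110$ in any characteristic \cite[Proposition 5.3.8]{KL}.
\end{proof}

We recall Steinberg's theorem \cite[Corollary 2.8.6]{GLS} for $\SL_2(q)$, $\Ree(q)$ and $\mathrm{SU}_3(q)$. Put $m'=m$, $m$ and $2m$ respectively. Let $M$ be a non-trivial irreducible module over $\FF_p$, and let $N$ be an irreducible summand of $M\otimes\ov{\FF}_p$. Then $N$ is labelled by a sequence of digits $0\le a_i<p$, indexed by $\mathbb Z/m'$. It is the tensor product, over $0\le i<m$, of the $i$th Frobenius twists of the irreducible modules of highest weight $a_i$, $a_i\omega$ and $(a_i,a_{i+m})$ respectively, where $\omega$ is the short fundamental weight. Galois conjugation rotates the sequence. Let $\pi$ be its period and $s$ its number of non-zero digits. Then $M\otimes\ov\FF_p$ is the sum of $\pi$ conjugates of $N$, and
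\begin{equation}\label{e:steinberg}
\nu_b(M)=\pi\nu_b(N),\qquad \pi s\ge m'.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:reduce}]
It remains to exclude $\Ree(q)$ and $\PSU_3(q)$. Let $M$ be a non-trivial composition factor of $M_0$.

Let $\ov K=\Ree(q)$. By Lemma \ref{l:zsig} there is $1\ne b\in B\cap Z(P)$. All elements of $Z(P)^\#$ are conjugate, so $b$ is a cube in a subgroup $\Ree(3)$. Each non-trivial tensor factor of $N$ is a faithful module for this subgroup, realisable over $\FF_3$. By the last paragraph of the proof of Lemma \ref{l:zsig}, $b$ has at least three non-trivial blocks on it. Hence $\nu_b(M)\ge3^s\pi\ge3m>\beta$, a contradiction.

Let $\ov K=\PSU_3(q)$. Let $e_i,f_i$, for $i\in\mathbb Z/2m$, be Chevalley generators for the $m$ copies of $\mathfrak{sl}_3$ acting on the tensor factors. Write $i'=i+m$ and $g_i=[f_i,f_{i'}]$. Grade $N=\bigoplus N_j$ by giving a highest weight vector $v$ degree $0$ and each $f_i$ degree $1$. The vectors $f_jv$ with $a_j\ne0$ form a basis of $N_1$, and $f_j^2v\ne0$ if $a_j\ge2$.

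Take $P$ lower unitriangular and $b\in P^\#$. The term of lowest degree in $b-1$ is $\sum_{0\le i<m}c_ig_i$ if $b\in Z(P)$, and is $\sum_ic_if_i$ otherwise. In both cases all $c_i$ are non-zero, and the term does not annihilate $v$. If it is also injective on $N_1$, then $C_N(b)\le N_{\ge2}$, so
\begin{equation}\label{e:top}
\nu_b(N)\ge\dim C_{N/N_{\ge2}}(b)\ge\begin{cases}s+1&\text{if }b\in Z(P),\\ s&\text{otherwise.}\end{cases}
\end{equation}

Suppose that $1\ne b\in B\cap Z(P)$ and $\dim N>3$. The vectors $g_if_jv$, for $0\le i<m$, have distinct weights. So injectivity follows if, whenever $a_j\ne0$, some $g_if_jv$ is non-zero. This is clear if there are two non-trivial tensor factors. Otherwise $a_j\ge2$, or $a_j=1$ and $a_{j'}\ne0$, and we use
\[e_{j'}g_jf_jv=-f_j^2v,\qquad e_{j'}e_jg_jf_jv=(a_{j'}+1-a_j)f_jv.\]
Now \eqref{e:steinberg} and \eqref{e:top} give $\nu_b(M)>2m$, a contradiction. If instead $\dim N=3$, then $\nu_b(M)=2m$, so $|B|=q^2$ and $B$ contains a regular unipotent element. Then $b$ centralises $M/C_M(B)$, which has order $q^4$, contrary to \eqref{e:dagger}.

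Hence $B\cap Z(P)=1$. So $\beta\le m$ and $p$ is odd, and $p\ge5$ by Lemma \ref{l:zsig}. Let $b\in B^\#$, and rescale the generators so that all $c_i=1$. Suppose that $\sum f_i$ annihilates $\sum d_if_iv$, where $d_i=0$ whenever $a_i=0$, and that $d_j\ne0$. Comparing weights gives $f_j^2v=0$, so $a_j=1$. It also gives
\[d_jf_{j'}f_jv+d_{j'}f_jf_{j'}v=0.\]
Applying $e_{j'}$ yields $d_j(a_{j'}+1)+d_{j'}a_{j'}=0$, so $a_{j'}\ne0$. Applying $e_j$ then yields $d_j+2d_{j'}=0$. Thus $d_{j'}\ne0$, so $a_{j'}=1$ and $2d_j+d_{j'}=0$. This forces $3d_j=0$, which is false. So \eqref{e:top} applies and gives $\nu_b(M)\ge2m>\beta$, a final contradiction.
\end{proof}

\section{Recognition results for $\SL_2(q)$-modules}\label{s:modules}

From now on $L=\SL_2(q)$ with $q=p^m>p$. We identify $U$ with $\KK$ and write $T$ for the diagonal subgroup of $L$.

\begin{notation}\label{n:omega}
If $q=q_0^2$, let $\Omega$ be the $\FF_pL$-module of Hermitian $2\times2$ matrices. Its non-zero digits are $a_0=a_{m/2}=1$. Writing $\Omega=\FF_{q_0}\oplus\KK\oplus\FF_{q_0}$, the element $a\in U$ acts by
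\[(\xi,z,\eta)\mapsto(\xi,\ z+\xi a,\ \eta+\langle z,a\rangle+\xi a^{q_0+1}),\qquad\langle z,a\rangle=za^{q_0}+z^{q_0}a.\]
The form $\langle\ ,\ \rangle$ is $\FF_{q_0}$-bilinear and non-degenerate, and it is anisotropic when $p$ is odd. The group $U\ltimes\Omega$ is a Sylow $p$-subgroup of $\PSU_4(q_0)$.
\end{notation}

\begin{lemma}\label{l:irred}
Let $M$ be a non-trivial irreducible $\FF_pL$-module and $b\in U^\#$.
\begin{enumerate}
\item $\nu_b(M)\ge m$, unless $p$ is odd and $M\cong\Omega$, in which case $\nu_b(M)=m/2$.
\item $|[M,U]|=|M:C_M(U)|\ge q$. This number is at least $q^2$ unless $M$ is $V_1(q)$ or $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of \eqref{e:steinberg}. Let $J_a$ be the Jordan block of size $a$. Then $J_a\otimes J_2$ is $J_{a+1}\oplus J_{a-1}$ if $a<p$, and is $J_p\oplus J_p$ if $a=p$. It follows that $\nu_b(N)\ge s$, unless $p$ is odd, $s=2$ and both non-zero digits are $1$. In that case $\nu_b(N)=1$, and either $\pi=m$, or $\pi=m/2$ and $M\cong\Omega$. This gives (1). Part (2) follows since $M$ is self-dual and $\dim M/C_M(U)=\pi(\prod(a_i+1)-1)$.
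\end{proof}

By \cite[Corollary 4.5]{AJL}, irreducible modules with digits $(a_j)$ and $(a'_j)$ have a non-split extension only if, for some $i$,
\begin{equation}\label{e:ext}
a_i+a'_i=p-2,\qquad|a_{i+1}-a'_{i+1}|=1,\qquad a_j=a_j'\ \text{ for }j\ne i,i+1.
\end{equation}

\begin{hypothesis}\label{h}
$\F$, $S$ and $V$ are as in Section \ref{s:fusion}, and $L$ acts on $V$ so that $U$ maps isomorphically onto $\ov S$. If $q=9$, then $\Omega$ is not a composition factor of $V$.
\end{hypothesis}

We assume this for the rest of the section, and take $D$ and $B\le U$ from Corollary \ref{c:dagger}.

\begin{lemma}\label{l:split}
Suppose that $p$ is odd, or that all non-trivial composition factors of $V$ are isomorphic to $\Omega$. Then $V=[V,L]\oplus C_V(L)$, and $[V,L]$ has no trivial composition factor.
\end{lemma}

\begin{proof}
An extension of two non-isomorphic irreducible modules is annihilated by $p$, and $L$ is perfect. So it suffices to show that no non-trivial factor $M$ has a non-split $\FF_pL$-extension with the trivial module. Otherwise, by \eqref{e:ext}, $M$ has digits $(p-2,1,0,\dots,0)$ up to rotation. Our assumptions then force $p$ to be odd and $q\ne9$, so $\pi=m$. By Lemma \ref{l:irred}, $B=U$. But $U$ centralises a subgroup of order $q^2$ in $M/C_M(U)$, contrary to \eqref{e:dagger}.
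\end{proof}

\begin{proposition}\label{p:cases}
One of the following holds:
\begin{itemize}
\item[(A)] $S$ has class two, $|S:Z(S)|=q^2$, and $C_S(v)=V$ for all $v\in V\setminus Z(S)$.
\item[(B)] $V$ is weakly closed, $V=[V,L]\oplus C_V(L)$, and $[V,L]\cong\Omega$.
\item[(C)] $V$ is weakly closed, $p$ is odd, $B=U$, $|W_2|=q$ and $[V,U,U]\ne0$. Moreover $V=[V,L]\oplus C_V(L)$ with $[V,L]$ elementary abelian.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $[V,B,B]=0$. For odd $p$, no element of $U^\#$ is quadratic on $\Omega$. So Lemma \ref{l:irred} gives $B=U$ and $|V:C_V(b)|\ge q$ for $b\in U^\#$. Also $|V:C_V(U)|\le q$: this is part of Corollary \ref{c:dagger} unless $V$ is weakly closed, and then $C_{k-1}=[V,U]+Z\le C_V(U)$. As $S=DV$ with $D$ abelian, (A) holds. We may therefore assume that $[V,B,B]\ne0$, so that Proposition \ref{p:config} applies.

\emph{Case 1: $B<U$.} By Lemma \ref{l:irred}, $p$ is odd, all non-trivial factors are $\Omega$, and $r\ge q_0$. By Lemma \ref{l:split}, either (B) holds or $[V,L]$ has a submodule $M$ with exactly two composition factors. If $pM=0$, then $M\cong\Omega\oplus\Omega$ by \eqref{e:ext}, so $\nu_b(M)=m$ and $B=U$. Hence $pM\cong\Omega$. For $b\in B^\#$ we have $p[M,b,b]\ne0$, so $[M,b;p+1]\ne0$ by \eqref{e:binom}. Thus $k>p$, whence $|W_2|=r$, and Proposition \ref{p:config}(3) gives $r=p$. So $q=p^2$, and $p\ge5$ by Hypothesis \ref{h}. This contradicts $[M,b;6]=0$.

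\emph{Case 2: $B=U$ and $|W_2|<q$.} Here $k=2$ and $|V:C_V(U)|<q^2$. By Lemma \ref{l:irred}, $V$ has exactly one non-trivial factor, which is $\Omega$ or $V_1(q)$. The former gives (B). In the latter case $p=2$, by Lemma \ref{l:split} and since $[V,U,U]\ne0$.

Put $M=[V,L]$. Then $M=[M,L]$ and $M/C_M(L)$ is natural, so $2M=0$. Let $M_1$ be the preimage of the fixed space of $U$ on $M/C_M(L)$. For each $b\in U^\#$ we have $M_1=[M,b]+C_M(L)\le C_V(b)$. So $M_1\le C_V(U)$. Since $b$ inverts $[V,b]\le M$, we also have $[V,b]\le M_1$. Hence $[V,U,U]=0$, a contradiction.

\emph{Case 3: $B=U$ and $|W_2|=q$.} Here $k\le p$, so $pV\le C_1$ by \eqref{e:binom}. Commutation $W_1\times U\to Z$ is biadditive and $t$-invariant. It therefore has the form $(w,a)\mapsto\phi(wa)$ with $\phi\colon\LL\to Z$ additive.

Suppose that $[pv,U]\ne0$ for some $v\in V$. Applying Lemma \ref{l:irred}(2) to a factor of $pV$ gives $|[pV,U]|\ge q$, so $\phi$ is injective. By \eqref{e:binom}, $k=p$ and $v$ has non-zero image $w\in W_p$. Moreover the image $w'\in W_1$ of $pv$ satisfies $\phi(w'a)=-\phi(wa^p)$ for all $a\in\LL$. This is impossible as $q>p$.

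So $U$, and hence $L$, centralises $pV$. If $p=2$, then $k=2$ and \eqref{e:binom} gives $\phi=0$, so $[V,U,U]=0$. Thus $p$ is odd, and Lemma \ref{l:split} gives (C).
\end{proof}

\section{The potential normal subgroups of $\F$}\label{s:core}

Throughout this section we assume that Hypothesis \ref{h} holds, that we are in case (B) or (C), and that $O_p(\F)=1$. Put $G=\Aut_\F(V)$. It has $U$ as a Sylow $p$-subgroup, but it need not contain the image of $L$. We prove:

\begin{proposition}\label{p:core}
The group $V$ is elementary abelian and $C_V(U)\le[V,U]$. In particular, $C_V(L)=0$.
\end{proposition}

\begin{lemma}\label{l:core}
If $Y\le\Omega_1(C_V(U))$ is $G$-invariant and $Y\cap[V,U]=0$, then $Y=0$.
\end{lemma}

\begin{proof}
Put $Z_2=V\cap Z_2(S)$. We first check that
\begin{equation}\label{e:Z2}
|Z_2:C_{Z_2}(U_0)|\ge|U_0|\quad\text{for all }U_0\le U.
\end{equation}
In case (B), the left side is the order of the $\FF_{q_0}$-span of $U_0$. In case (C) with $C_V(U)=C_1$, we have $Z_2=C_2$, and the left side is $q$ for $U_0\ne1$. In case (C) with $C_V(U)=Z$, we have $Z_2=C_1$ and $\phi\ne0$. Composing $\phi(wa)$ with a suitable functional gives a non-degenerate form on $W_1\times U$, and \eqref{e:Z2} follows.

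Suppose that $Y\ne0$. Since $Y\le Z(S)$ is not normal in $\F$, there is $E$, essential or equal to $S$, such that $\Gamma=\Aut_\F(E)$ does not normalise $Y$ \cite[Proposition I.4.5]{AKO}. Choose $E$ of maximal order. By weak closure, $V\not\le E$, so $E$ is essential. By the Alperin--Goldschmidt theorem, any morphism defined on a subgroup properly containing $E$ preserves $Y$. So, by the extension axiom, $N_\Gamma(Y)$ contains $N_\Gamma(Q)$ whenever $\mathrm{Inn}(E)<Q\le\Aut_S(E)$.

Put $M=\Omega_1(Z(E))\ge Y$. A Frattini argument now shows that $N_S(E)/E$ is faithful on $M$. Consequently the image of $N_\Gamma(Y)$ is strongly $p$-embedded in $\Gamma^*=\Gamma/C_\Gamma(M)$. Since $N_V(E)\not\le E$, we have $M\not\le V$.

The group $Z_2$ normalises $E$. Its image $A$ in $\Gamma^*$ is quadratic on $M$, and so is elementary abelian. By \eqref{e:Z2}, $|A|\ge|M:M\cap V|\ge|M:C_M(A)|$ and $A\ne1$. By Theorem \ref{t:henke}, $K=O^{p'}(\Gamma^*)\cong\SL_2(|A|)$ and $M/C_M(K)$ is natural. In particular, $N_S(E)=EZ_2$.

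Suppose that $|A|>2$, and let $T_E$ be a complement to $A$ in $N_K(A)$. Then $T_E$ normalises $Y$, and $Y\le C_M(A)=[M,A]+C_M(K)$. Hence $[Y,T_E]\le Y\cap[M,A]\le Y\cap[V,U]=0$. As $T_E$ has no non-zero fixed point on the natural module, $Y\le C_M(K)$. Then $\Gamma^*=KN_{\Gamma^*}(A)$ normalises $Y$, a contradiction.

So $|A|=2$. Then we are in case (B) with $q=4$, and $|\ov M|=2$. For $x\in M\setminus V$, the group $C_V(x)\le Z_2$ centralises $M$. Hence $E\cap V=C_V(x)$. If $\ov E=\ov M$, then $[V,E]\le C_V(x)\le E$, so $V\le EZ_2$ and $V=Z_2$, which is false. Thus $\ov E=U$, and $[M,A]\le[Z_2,U]=[C_V(x),U]\le E'$. Now $M\cap E'\le V$ is $\Gamma$-invariant and is centralised by $A$, and so by $K$. This gives $[M,A]\le C_M(K)$, again a contradiction.
\end{proof}

When $q=4$, the module $\Omega$ is free over $\FF_2U$, and a separate argument is needed.

\begin{lemma}\label{l:four}
If $q=4$ and $V$ is elementary abelian, then $V\cong\Omega$.
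\end{lemma}

\begin{proof}
Suppose not, so that $V|_U$ is the sum of $\FF_2U$ and a non-zero trivial module. Put $X=O_{2'}(G)$, $X_0=[X,U]$ and $K=O^{2'}(G)$.

For $a\in U^\#$, the group $K_a=O^{2'}(C_G(a))$ centralises $C_V(a)/[V,a]$, since $U$ does. So the kernel of its action on the $2$-space $[V,a]\cong V/C_V(a)$ is a $2$-group, and $|K_a|$ divides $12$. Hence $X_a=[C_X(a),U]$ has order $1$ or $3$. If $X_a\ne1$, then $[V,X_a]$ is a $4$-dimensional free summand of $V|_U$, and it contains the $3$-space $[V,U]$.

Suppose that two of these $4$-spaces are distinct. Their sum is a $5$-space on which the odd order group $\langle X_a,X_b\rangle$ has no non-zero fixed point. Irreducible subgroups of odd order in $\mathrm{GL}_5(2)$ lie in $31{:}5$, so the irreducible summands have dimensions $2$ and $3$. Both are then $U$-invariant, which is impossible as $\FF_2U$ is an indecomposable summand. Since the $X_a$ generate $X_0$, we conclude that $X_0=1$ or $\dim[V,X_0]=4$.

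Suppose that $K\le XU$, so that $K=X_0U$. If $X_0\ne1$, put $Y=C_V(X_0)$. If $X_0=1$, let $Y$ be a $G$-invariant complement to $C_V(U)\cap[V,U]$ in $C_V(U)$, which exists by Maschke's theorem. In both cases $Y$ contradicts Lemma \ref{l:core}.

By the Gorenstein--Walter theorem \cite{GW}, we now have $KX/X\cong\PSL_2(\ell)$ with $\ell\equiv\pm3\pmod8$ and $\ell\ge5$. The group $K_a$ covers an involution centraliser, so $\ell\in\{5,11,13\}$. Three involutions generate $\PSL_2(\ell)$, and together their commutator spaces on $V$ span at most $6$ dimensions. As $2$ has order at least $10$ modulo $11$ and $13$, we get $\ell=5$.

Now $N_G(U)$ is transitive on $U^\#$. If $X_0\ne1$, then all three $X_a$ are non-trivial, and the Brauer--Wielandt formula shows that $27$ divides $|X_0|$. This is impossible as $X_0\le\mathrm{GL}_4(2)$. So $K$ centralises $X$, and $K\cong\SL_2(4)$. Proposition \ref{p:cases}, with $K$ in place of $L$, gives $V=[V,K]\oplus C_V(K)$ with $\dim[V,K]=4$. Then $Y=C_V(K)$ contradicts Lemma \ref{l:core}.
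\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
We have $pV\le C_V(L)$ and $[V,U]\le[V,L]$. So Lemma \ref{l:core}, applied to $\Omega_1(pV)$, gives $pV=0$. By Lemma \ref{l:four} we may assume that $q\ne4$.

Suppose that $C_V(U)\not\le[V,U]$. Then $V|_U$ has a trivial summand, and so does $Y|_U$ for some indecomposable $\FF_pG$-summand $Y$ of $V$. By the Mackey formula, $Y$ has vertex $U$ and trivial source. So $Y|_U$ is a permutation module.

A non-trivial transitive summand of $Y|_U$ is generated by a vector outside $[V,U]+C_V(U)$. Such vectors have trivial stabiliser in $U$, by Notation \ref{n:omega} in case (B) and by Proposition \ref{p:config}(1) in case (C). The summand would thus be free, giving $[V,U;m(p-1)]\ne0$. But $[V,U;p+1]=0$, and $m(p-1)\ge p+1$ since $q\ne4$. Hence $U$ centralises $Y$. As $Y$ is a direct summand, this contradicts Lemma \ref{l:core}.
\end{proof}

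\section{Identification of $S$}\label{s:ident}

In the next three propositions we assume Hypothesis \ref{h} and that $O_p(\F)=1$. We also assume that each element of $T$ acts on $V$ as the restriction of an automorphism of $S$.

\begin{proposition}\label{p:A}
In case {\rm(A)}, $S\cong S_1(q)$, or $p=2$ and $S\cong S_\Lambda(q)$.
\end{proposition}

\begin{proof}
By \cite[Main Theorem]{vB2}, a group of class two supporting a core-free system is a direct product of factors of three kinds. These are Sylow $p$-subgroups of $\PSL_3(p^a)$, Sylow $2$-subgroups of $\PSp_4(2^a)$, and groups $\mathrm{Dih}(8)^n\times A$ with $n\ge1$ and $A$ elementary abelian.

Suppose that $S=P_1\times P_2$ with both factors non-abelian. As $V$ is maximal abelian, $V\cap P_1$ is maximal abelian in $P_1$, so it contains some $v\notin Z(S)$. Then $P_2\le C_S(v)=V$, which is absurd. So there is only one factor, and $|S:Z(S)|=q^2>4$ identifies it.
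\end{proof}

\begin{proposition}\label{p:B}
In case {\rm(B)}, $S\cong U\ltimes\Omega$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:core}, $V\cong\Omega$. If $B=U$, then the elementary abelian group $D$ contains a complement to $V$, and we are done. So let $B<U$. By Lemma \ref{l:irred}, $p$ is odd and $r\ge q_0$. Write $Z_1=C_V(U)$ and $Z_2=[V,U]$.

If $B$ spanned $U$ over $\FF_{q_0}$, then $C_V(B)=Z_1$, and \eqref{e:dagger} would give $r\ge|Z_2/Z_1|=q$. So $B$ is an $\FF_{q_0}$-line, and $|V:C_V(B)|=r^2$. Thus $|W_2|=r$, and we may take $t$ as in Proposition \ref{p:config}(2). Either $C_V(B)=Z$ and $k=2$, or $C_V(B)=C_1=Z\oplus Z_1$ and $k=3$. In both cases $W_k=V/Z_2$, $C_V(B)=Z+Z_1$, and $t$ acts on $Z_1$ as $\lambda^{k-2}$.

The element $t$ normalises $Z_1=[V,B,B]$ and $Z_2=[V,B]+C_V(B)$. The subgroup of $\Aut_\F(V)$ centralising the factors of $0<Z_1<Z_2<V$ is a $p$-group containing $U$, so it equals $U$. Hence $t$ normalises $U$, and also $B^\perp=\{u\in U\mid[V,u]\le C_V(B)\}$.

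Commutation with an element of $Z\setminus Z_1$ is a $t$-equivariant isomorphism $B^\perp\to Z_1$. Commutation $W_k\times B^\perp\to C_V(B)/Z_1$ is non-zero and has $t$-fixed values. Comparing eigenvalues, $q_0-1$ divides $k+(k-2)p^i$ for some $p^i<q_0$. This forces $q_0\le5$, so $q=25$ by Hypothesis \ref{h}.

The class of $S$ in $H^2(U,V)$ is fixed by a generator $h$ of $T$. The eigenvalues of $h$ on $H^2(U,\FF_5)\cong U^*\oplus\bigwedge^2U^*$ have orders $12$ and $2$, while those on $V$ have orders $4$ and $6$. Filtering $V$ by the series above shows that $h$ fixes no non-zero class. So $S$ splits over $V$.
\end{proof}

\begin{proposition}\label{p:C}
In case {\rm(C)}, $S\cong S_n(q)$ with $n\le p-1$, or $S\cong S_\Lambda(q)$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:core}, $V$ and hence $D$ are elementary abelian. So $S\cong U\ltimes V$, and it remains to identify the $U$-module $V$. We identify $U$ with $\LL$.

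\emph{Step 1: a normal form.} By Maschke's theorem we may write $V=W_0\oplus W_1\oplus\dots\oplus W_k$ as a $\langle t\rangle$-module, where $W_0=Z$ and $C_i=W_0\oplus\dots\oplus W_i$. Let $I$ be the augmentation ideal of $\FF_pU$. Fix a $t$-invariant complement $\{x_a\mid a\in\LL\}$ to $I^2$ in $I$, where $x_a$ corresponds to $a$ under $I/I^2\cong U$. The $x_a$ generate the algebra $\FF_pU$.

For $0\le j<i\le k$, consider the $W_j$-component of $wx_a$ as a function of $w\in W_i$ and $a\in\LL$. If $j=0$, compose it with a functional on $Z$. Being biadditive, it is a linear combination of monomials $w^{p^\rho}a^{p^\sigma}$ with $0\le\rho,\sigma<m$. By $t$-equivariance, such a monomial occurs only if
\[ip^\rho\equiv j+p^\sigma\pmod{q-1}.\]
As $i\le p$, comparing $p$-adic digits leaves three possibilities. Either $j=i-1\ge1$; or $(i,j)=(1,0)$ and $\sigma=\rho$; or $(i,j)=(p,0)$ and $\sigma\equiv\rho+1\pmod m$. Write $w^{(i)}$ for $w\in\LL$ regarded as an element of $W_i$. Then there are additive maps $\phi,\psi\colon\LL\to Z$ with
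\begin{equation}\label{e:normal}
w^{(1)}x_a=\phi(wa),\qquad w^{(i)}x_a=(wa)^{(i-1)}\ \ (1<i<p),\qquad w^{(p)}x_a=(wa)^{(p-1)}+\psi(wa^p).
\end{equation}
If $k=p$, then $x_a^p=0$ forces $\phi=0$. Put $\theta=\phi$ if $k<p$, and $\theta=\psi$ if $k=p$. The $U$-module $V$ is determined by $k$ and $\theta$. By Proposition \ref{p:core}, $Z\le[V,U]$, so $\theta$ is surjective.

\emph{Step 2: $|V|$ is a power of $q$.} By Lemma \ref{l:split} and Proposition \ref{p:core}, $V$ has no trivial $L$-composition factor. It suffices to show that no factor has two non-zero digits. If $q=9$, such a factor $M$ is not $\Omega$, so $\nu_b(M)\ge3$, contrary to \eqref{e:dagger}. Assume that $q\ne9$.

Let $J$ be the image of $I$ in $\mathrm{End}(V)$. By \eqref{e:normal}, the product map $U\times U\to J^2/J^3$ has the form $(a,b)\mapsto\eta(ab)$, with $\eta$ additive. Since $[V,U,U]\ne0$, we have $\eta\ne0$. Its kernel is invariant under $\lambda^2$, so $\eta$ is injective. A generator $h$ of $T$ acts on $U$ and $J^2/J^3$ compatibly. Hence $a^hb^h=(ab)^h1^h$, which says that $h$ is $\LL$-semilinear on $U$. If the associated field automorphism has order $d$, then
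\[(q-1)/2\le d(q^{1/d}-1).\]
As $q\ne9$, this gives $d=1$. So $\FF_p[h]\subseteq\mathrm{End}(U)$ is the field of scalars for both the $\KK$-structure and the $\LL$-structure of $U$. The product map therefore depends only on the product $ab$ computed in $\KK$.

Suppose that a factor has non-zero digits in positions $i\ne j$. Take $U$ lower unitriangular, let $v$ be a highest weight vector of the corresponding tensor product, and let $f_i,f_j$ be the lowering operators of these two tensor factors. The coefficient of $f_if_jv$ in $[v,a,b]$ is $a^{p^i}b^{p^j}+a^{p^j}b^{p^i}$, and elements of $vI^3$ have coefficient zero. Comparing $(a,b)$ with $(ab,1)$ gives $(a^{p^i}-a^{p^j})(b^{p^i}-b^{p^j})=0$ for all $a,b\in\KK$. This is false.

\emph{Step 3: the models.} Since $|V|=q^k|Z|$, either $Z=0$ or $\theta$ is bijective. The derivation of \eqref{e:normal} used only the properties of the module listed in Proposition \ref{p:config}. So it suffices to exhibit one module with those properties in each case. After rescaling the basis vectors, the following will do.
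\begin{itemize}
\item If $Z=0$, take $V_{k-1}(q)$, with $W_i=\KK x^{k-i}y^{i-1}$.
\item If $Z\ne0$ and $k<p$, take $V_k(q)$, with $W_i=\KK x^{k-i}y^i$.
\item If $Z\ne0$ and $k=p$, take $\Lambda(q)$, with $W_i$ spanned by the dual basis vector to $x^iy^{p-i}$. Here $W_0\le[\Lambda(q),U]$, because $C_{V_p(q)}(U)=\KK x^p$ for $q>p$.
\end{itemize}
In each case $t$ is induced by a diagonal element of $\mathrm{GL}_2(q)$, multiplied by a scalar if necessary.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:modules} and \ref{thm:main} and Corollary \ref{cor:main}]
Let $\F$ be a core-free system on $S$. Then $V$ is not normal in $\F$, and Corollary \ref{c:dagger} applies.

In Theorem \ref{thm:modules}, suppose that $\Omega$ is an $\FF_pL$-composition factor of $V$. Then some $\KK L$-composition factor $M$ is isomorphic to $\Omega\oplus\Omega$ over $\FF_p$. As $\nu_b(M)\ge m$, we have $B=U$. But $U$ centralises a subgroup of order $q^2$ in $M/C_M(U)$, contrary to \eqref{e:dagger}. So Hypothesis \ref{h} holds and case (B) does not occur. Propositions \ref{p:A} and \ref{p:C} now identify $S$. The converse, and the list of fusion systems, are the results quoted in the introduction.

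In Theorem \ref{thm:main}, assume that (3) fails. By Proposition \ref{p:reduce}, $\ov S$ lies in a subgroup $\mathrm{(P)SL}_2(q)$ of $H/C_H(V)$. Also $q\ne9$, since $\PSL_2(9)\cong\Alt(6)$. So Hypothesis \ref{h} holds. By the Frattini argument, the elements of $T$ are induced by $N_H(S)$. Propositions \ref{p:cases} and \ref{p:A}--\ref{p:C} give (1) or (2).

For Corollary \ref{cor:main}, let $H$ be a model for $N_\F(V)$ \cite[Theorem I.4.9]{AKO}. Apply Theorem \ref{thm:main}, followed by the classifications in \cite{GPSvB,vB1,vB2}.
\end{proof}

\end{document}
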